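\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\so}{\mathfrak{so}_{2N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RT}{\mathrm{RT}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mypic}[1]{\vcenter{\hbox{\tikz[scale=0.27]{#1}}}}
\newcommand{\picS}{\mypic{\draw(1,-1)--(-1,1);\fill[white](0,0)circle(.35);
  \draw(-1,-1)--(1,1);}}
\newcommand{\picSb}{\mypic{\draw(-1,-1)--(1,1);\fill[white](0,0)circle(.35);
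  \draw(1,-1)--(-1,1);}}
\newcommand{\picX}{\mypic{\draw(-1,-1)--(1,1);\draw(1,-1)--(-1,1);
  \fill(0,0)circle(.22);}}
\newcommand{\picI}{\mypic{\draw(-1,-1)..controls(-.2,0)..(-1,1);
  \draw(1,-1)..controls(.2,0)..(1,1);}}
\newcommand{\picE}{\mypic{\draw(-1,-1)..controls(0,-.2)..(1,-1);
  \draw(-1,1)..controls(0,.2)..(1,1);}}

\title{MOY calculus in type \texorpdfstring{$\mathsf{D}$}{D} by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorems of Bodish, Robert and Wagner on MOY
calculus in type $\mathsf D$: their positive state sum for $4$-valent plane
graphs yields an invariant of framed unoriented links, which is the
Reshetikhin--Turaev invariant of $U_q(\so)$ up to $q\mapsto -q$. Only the first
Reidemeister move requires a computation. The other two follow because labels
decrease along an over-strand and increase along an under-strand.
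\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Reshetikhin and Turaev \cite{RT} attach a link invariant to each
finite-dimensional representation of a quantum group. In type $\mathsf A$,
Murakami, Ohtsuki and Yamada \cite{MOY} recover the invariants of exterior
powers from a state sum on plane graphs with non-negative coefficients.

For the vector representation of $\so$, the invariant is a specialization of the
Kauffman polynomial. Kauffman \cite{K90} constructed it by an induction on
diagrams, in which independence of all choices has to be checked. It can also be
obtained from a trace on the BMW algebras \cite{BW,Mu}, or, following Turaev
\cite{Tu}, from a known solution of the Yang--Baxter equation \cite{Ji}. Jaeger
expanded it in HOMFLY-PT polynomials (see \cite{K91}). Wu
\cite[Theorem~1.1, Remark~1.2]{Wu} and Caprau--Heywood--Ibarra \cite{CHI}
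combined this expansion with \cite{MOY} to get state sums for $4$-valent graphs.
That route takes the type $\mathsf A$ invariant as given, and then goes through
the possible orientations of the local pictures.

Bodish, Robert and Wagner \cite{BRW} defined a positive state sum directly in
type $\mathsf D$. Their proof of invariance passes through trivalent webs with
spin edges, and rests on bigon, triangle, square and pentagon relations that are
checked on colorings.

\subsection{This work}

We reprove the three main theorems of \cite{BRW}. Put $z=q-q^{-1}$ and
$[k]=(q^k-q^{-k})/z$, and name five local pictures:
\[
\sigma=\picS\,,\qquad \bar\sigma=\picSb\,,\qquad X=\picX\,,\qquad
\one=\picI\,,\qquad e=\picE\,.
\]
Let $\kappa$ and $\bar\kappa$ be the curls obtained by joining the two
right-hand ends of $\sigma$ and of $\bar\sigma$. The state sum
$\ev{\cdot}=\ev{\cdot}_N$ is first defined on $4$-valent plane graphs, and then
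extended to link diagrams by the rule
\begin{equation}\label{eq:crossing}
\ev{\sigma}=\ev{X}-q\ev{\one}-q^{-1}\ev{e},
\end{equation}
which goes back to Kauffman and Vogel \cite{KV}.

\begin{maintheo}[Theorem~\ref{thm:A}]\label{A}
For $N\geq1$, the evaluation $\ev{\cdot}_N$ is an invariant of framed unoriented
links, and it satisfies the local relations
\begin{gather}
\ev{\sigma}-\ev{\bar\sigma}=z\left(\ev{e}-\ev{\one}\right),\label{eq:skein}\\
\ev{\kappa}=-q^{2N-1}\ev{\,|\,},\qquad
\ev{\bar\kappa}=-q^{1-2N}\ev{\,|\,},\label{eq:curl}\\
\ev{\bigcirc}=[2N-1]+1.\label{eq:circle}
\end{gather}
\end{maintheo}

\begin{maintheo}[Theorem~\ref{thm:B}]\label{B}
For $N\geq1$, every unoriented $4$-valent plane graph $\Gamma$ has
$\ev{\Gamma}_N\in\ZZ_{\geq0}[q,q^{-1}]$.
\end{maintheo}

\begin{maintheo}[Theorem~\ref{thm:C}]\label{C}
For $N\geq3$, substituting $-q$ for $q$ in $\ev{L}_N$ gives the $U_q(\so)$
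Reshetikhin--Turaev invariant of the framed link $L$, colored by the vector
representation.
\end{maintheo}

The difficulty lies in the second and third Reidemeister moves, and one argument
settles both. The states label strands by elements of an ordered set, and labels
can only decrease along an over-strand. So the difference between the two sides
of a move is a strictly triangular matrix in the end labels of the top strand.
By \eqref{eq:skein}, the difference stays the same when this strand is pushed to
the bottom. There it is strictly triangular in the opposite direction. Hence it
is zero.

The proofs of Theorems~\ref{A} and~\ref{B} assume only Reidemeister's theorem.
They need no previously constructed link invariant, no known solution of the
Yang--Baxter equation, no spin edges and no induction on diagrams.

\begin{rmk}
The state sum is that of \cite{BRW}, rewritten with turning numbers in the manner
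of the vertex models of Jones \cite{Jo} and Turaev \cite{Tu}. The crossing
weights of Lemma~\ref{lem:weights} are essentially the entries of the type
$\mathsf D$ matrix of \cite{Ji,Tu}, whose triangularity is well known, and their
description by left and right turns is modelled on Jaeger's formula. Comparing
versions of the third move by smoothing a crossing is a standard device, as in
\cite{K87}. The eigenvalue argument in Section~\ref{sec:RT} is also standard.
The contribution of this paper is Lemma~\ref{lem:key} and its use for both moves,
which we have not found in the literature.
\end{rmk}

\subsection{Results and Organization}

Section~\ref{sec:webs} defines the state sum, proves Theorem~\ref{B} and matches
the definition with that of \cite{BRW}, term by term. Section~\ref{sec:skein}
evaluates a crossing and a curl. Section~\ref{sec:links} proves Theorem~\ref{A},
and Section~\ref{sec:RT} proves Theorem~\ref{C}. The appendix, which these
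proofs do not use, recovers the other description of the evaluation in
\cite{BRW}, by squares of spin edges. The branching rules and the mixed
crossings of \cite{BRW} play no part in the three statements, and we do not
discuss them.

\section{Webs}\label{sec:webs}

\begin{conv}
Fix $N\geq1$. The set of \emph{labels} is $I=\{-N,\dots,-1,1,\dots,N\}$, ordered
as a subset of $\ZZ$. A label $a$ has \emph{pigment} $|a|$ and \emph{height}
$h(a)=a-\sgn(a)$. To \emph{label} a curve is to give it an orientation and an
element of $I$, where reversing the orientation and negating the element gives
the same labeling. The total turning of an oriented curve $C$, divided by $2\pi$,
is written $\rot(C)$; left turns count positively.
\end{conv}

\begin{dfn}
A \emph{diagram} is a generically immersed collection of unoriented circles and
arcs in a disc, with the ends of the arcs on the boundary, in which each double
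point is either a crossing or a \emph{vertex} $X$. A \emph{web} is a diagram
without crossings. Closed webs are thus the $4$-valent plane graphs, with
vertex-less loops allowed.
\end{dfn}

\begin{dfn}\label{dfn:ev}
A \emph{state} of a diagram keeps each double point or smooths it in one of the
two ways, and then labels each of the resulting immersed curves. In a state, a
vertex has the following weight.
\begin{itemize}
\item If it is kept, the weight is $1$ when the two strands have different
pigments, and $0$ otherwise.
\item If it is smoothed, orient both arcs so that they turn left, and let $x,y$
be their labels. The weight is $q^{-\sgn(x+y)}$ when $x+y\neq0$, and $0$
otherwise.
\end{itemize}
A \emph{boundary condition} $\beta$ prescribes the inward label at each endpoint.
For a web $\Gamma$, summing over the states that agree with $\beta$, we set
\begin{equation}\label{eq:statesum}
\ev{\Gamma}_\beta=\sum_{\text{states}}\ \prod_{\text{double points}}
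(\text{weight})\prod_{\text{curves }C}q^{2h(a_C)\rot(C)},
\end{equation}
where $a_C$ is the label of $C$. We write $\ev{\Gamma}$ for the family
$(\ev{\Gamma}_\beta)_\beta$. Diagrams with crossings are evaluated by
\eqref{eq:crossing}.
\end{dfn}

The product $h(a_C)\rot(C)$ does not depend on the orientation of $C$. For arcs
it need not be an integer, so we allow real powers of $q$. The evaluation is
unchanged by rotations, and by planar isotopies fixed near the boundary. Since
turning is additive, it is also \emph{local}: an identity between evaluations
that holds for every $\beta$ remains true inside any larger diagram.

\begin{exa}\label{exa:circle}
The heights of the labels are the integers from $1-N$ to $N-1$, with $0$
occurring twice. So $\ev{\bigcirc}=\sum_{a\in I}q^{2h(a)}=[2N-1]+1$.
\end{exa}

\begin{thm}\label{thm:B}
Every closed web $\Gamma$ has $\ev{\Gamma}\in\ZZ_{\geq0}[q,q^{-1}]$.
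\end{thm}

\begin{proof}
Closed curves have integer turning numbers, so each non-zero term of
\eqref{eq:statesum} is an integer power of $q$.
\end{proof}

We now check that this is the evaluation of \cite[Section~4.1]{BRW}. There, a
\emph{coloring} gives each edge an orientation and a pigment, so that the flow of
each pigment is conserved. At a vertex with a single pigment, the orientations
must alternate, and a sign selects the smoothing that turns left ($+$) or right
($-$). For pigments $a<b$, the bicolored cycle $C_{a^\star b}$ consists of the
edges of these two pigments, and $C_{a'b}$ consists of the same edges with the
$a$-edges reversed. Where $a$ meets $b$, these cycles are smoothed according to
their orientation; if there are two ways to do so, $a$-edges are joined to
$b$-edges. The evaluation is the sum of $q^{\deg}$ over all colorings, where
\[
\deg=\#\{-\}-\#\{+\}+\sum_{a<b}\bigl(\rot(C_{a'b})+\rot(C_{a^\star b})\bigr).
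\]

\begin{prop}\label{prop:same}
For a closed web, the non-zero terms of \eqref{eq:statesum} correspond
bijectively to the colorings, and the term of a coloring is $q^{\deg}$.
\end{prop}

\begin{proof}
Orient all curves so that their labels are positive. At a vertex with two
pigments, the labels determine the resolution, and its weight is non-zero. At a
vertex with one pigment, a non-zero weight requires a smoothing with $x=y$. The
orientations then alternate, and the weight is $q^{-1}$ for $+$ and $q$ for $-$.
This gives the bijection and accounts for $\#\{-\}-\#\{+\}$.

Let $C_b$ be the union of the curves of pigment $b$. Before they are smoothed at
the vertices where $a$ meets $b$, the cycles $C_{a'b}$ and $C_{a^\star b}$ have
total turning number $2\rot(C_b)$. Summing over $a<b$ gives $2h(b)\rot(C_b)$.
Where $C_a$ crosses $C_b$, oriented smoothing preserves the turning number. Where
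they touch, the arcs are parallel in one of the two cycles, and nothing changes
there. In the other cycle both arcs turn the same way, and they are replaced by
arcs turning the opposite way. This adds $-1$ if the $b$-arc turns left, and $+1$
otherwise. As $b>a$, this is the exponent $-\sgn(x+y)$ of
Definition~\ref{dfn:ev}.
\end{proof}

\section{Skein relations}\label{sec:skein}

A quarter turn of \eqref{eq:crossing} reads
$\ev{\bar\sigma}=\ev{X}-q\ev{e}-q^{-1}\ev{\one}$. Subtracting it from
\eqref{eq:crossing} gives \eqref{eq:skein}.

\begin{lem}\label{lem:weights}
Formula \eqref{eq:statesum} holds for all diagrams, if crossings are weighted as
follows.
\begin{itemize}
\item A kept crossing has weight $1$ if the pigments differ. Otherwise its weight
is $(-q)^{\varepsilon}$, where $\varepsilon=\pm1$ is the sign of the crossing
when the strands are oriented to have equal labels.
\item At a smoothed crossing, orient both arcs from the over-strand to the
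under-strand, and let $x,y$ be their labels. The weight is $0$ unless $x+y>0$. In
that case it is $-z$ if the arcs turn left, and $z$ if they turn right.
\end{itemize}
\end{lem}

\begin{proof}
By locality it suffices to treat $\sigma$. The arcs start at the south-west and
north-east ends. They turn left in $\one$ and right in $e$. So
\eqref{eq:crossing} gives the two smoothings the following total weights:
\[
\begin{array}{c|ccc}
 & x+y>0 & x+y=0 & x+y<0\\ \hline
\one & q^{-1}-q & -q & 0\\
e & q-q^{-1} & -q^{-1} & 0
\end{array}
\]
When $y=-x$, the turning factors of the two arcs cancel. The boundary labels are
then those of a kept crossing with equal pigments, with $\varepsilon=1$ for
$\one$ and $\varepsilon=-1$ for $e$. We may therefore transfer the middle column
to these kept crossings. Kept crossings with different pigments get their weight
$1$ from $X$.
\end{proof}

\begin{lem}\label{lem:R1}
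The relations \eqref{eq:curl} hold.
\end{lem}

\begin{proof}
Each state of $\kappa$ has one arc. Let $a$ be its label, read upwards. Keeping
the crossing gives weight $-q$ and one clockwise turn. The smoothing $\one$
splits off a circle. If its clockwise label is $b$, then $(x,y)=(a,-b)$. The
smoothing $e$ gives an embedded arc, with $(x,y)=(a,a)$. So the curl multiplies
the strand labeled $a$ by
\[
f(a)=-q^{1-2h(a)}-z\sum_{b<a}q^{-2h(b)}+z\,\delta_{a>0}.
\]
If $a^+$ is the successor of $a$ in $I$, then
\[
f(a^+)-f(a)=-q^{1-2h(a^+)}+q^{-1-2h(a)}+z\,\delta_{a=-1}=0,
\]
because $h(a^+)=h(a)+1$ unless $a=-1$, in which case both heights are $0$. Hence
$f(a)=f(-N)=-q^{2N-1}$ for all $a$. Closing \eqref{eq:skein} on the right shows
that the factor for $\bar\kappa$ is $-q^{2N-1}+z[2N-1]=-q^{1-2N}$.
\end{proof}

\section{Link invariants}\label{sec:links}

A \emph{top strand} of a tangle diagram $T$ is an arc $s$ without self-crossings
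which is the over-strand at each of its crossings. Given such an arc, we write
$\underline T$ for the diagram obtained by switching all the crossings on it.

\begin{lem}\label{lem:key}
Let $T$ and $T'$ be tangle diagrams which agree near the boundary. Let $s$ and
$s'$ be top strands of $T$ and $T'$ with the same endpoints, such that
$T\setminus s$ and $T'\setminus s'$ are planar isotopic. If
\[
\ev{T}-\ev{T'}=\ev{\underline T}-\ev{\underline T'},
\]
then $\ev{T}=\ev{T'}$.
\end{lem}

\begin{proof}
Take a state of non-zero weight, walk along a strand of the diagram, and read the
labels of its edges in the direction of travel. At a kept crossing, the label does
not change. At a smoothed crossing, in the notation of Lemma~\ref{lem:weights},
it passes from $x$ to $-y$ on the over-strand, and from $-x$ to $y$ on the
under-strand. Since $x+y>0$, \emph{the label strictly decreases on the
over-strand and strictly increases on the under-strand}.

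Orient $s$ and $s'$ in the same way and fix a boundary condition $\beta$. Let $a$
and $b$ be the first and last labels that $\beta$ prescribes along these strands.

If $a<b$, then $\ev{T}_\beta=\ev{T'}_\beta=0$.

If $a>b$, then $\ev{\underline T}_\beta=\ev{\underline T'}_\beta=0$, so
$\ev{T}_\beta=\ev{T'}_\beta$ by hypothesis.

If $a=b$, a state of $T$ of non-zero weight keeps every crossing on $s$. It
therefore consists of $s$, labeled $a$, and a state of $T\setminus s$. Orient the
curves of pigment $|a|$ in the latter so that they have label $a$. The crossings
on $s$ contribute $(-q)^m$, where $m$ is the algebraic intersection number of $s$
with these curves. As $s$ separates the disc, $m$ is the signed count of their
endpoints on one side of $s$, which depends only on $\beta$. Thus
\[
\ev{T}_\beta=(-q)^m\,q^{2h(a)\rot(s)}\ev{T\setminus s}_\beta.
\]
The same formula holds for $T'$, with the same $m$. The embedded arcs $s$ and
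$s'$ are isotopic, so $\rot(s)=\rot(s')$, and $\ev{T}_\beta=\ev{T'}_\beta$.
\end{proof}

\begin{lem}\label{lem:R2}
The evaluation is invariant under the second Reidemeister move.
\end{lem}

\begin{proof}
Write vertical stacking as a product. Take $T=\sigma\bar\sigma$ and $T'=\one$, so
that $\underline T=\bar\sigma\sigma$ and $\underline T'=\one$. By
\eqref{eq:skein},
\[
\ev{\sigma\bar\sigma}-\ev{\bar\sigma\sigma}
=z\left(\ev{e\sigma}-\ev{\sigma e}\right).
\]
Each of $e\sigma$ and $\sigma e$ is $e$ with one curl, and the two curls differ
by a half turn. So the right-hand side vanishes by Lemma~\ref{lem:R1}, and
Lemma~\ref{lem:key} applies.
\end{proof}

\begin{lem}\label{lem:R3}
The evaluation is invariant under the third Reidemeister move.
\end{lem}

\begin{proof}
Fix the projections of the two sides of the move. Each ordering of the three
strands from top to bottom gives a pair of diagrams $T,T'$. We claim that
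$\ev{T}-\ev{T'}$ does not depend on the ordering.

It suffices to exchange two strands that are adjacent in the ordering. This
switches their common crossing in both $T$ and $T'$. By \eqref{eq:skein}, the
difference changes by a linear combination of two terms $\ev{T_0}-\ev{T_0'}$,
where $T_0$ and $T_0'$ arise by smoothing that crossing in the same way. The
remaining strand lies over both smoothed arcs or under both. So $T_0$ and $T'_0$
are related by a planar isotopy for one smoothing, and by two second Reidemeister
moves for the other. Both terms vanish by Lemma~\ref{lem:R2}, which proves the
claim.

In particular, the difference is unchanged when the top strand is moved to the
bottom, and Lemma~\ref{lem:key} applies.
\end{proof}

\begin{thm}\label{thm:A}
The evaluation is a $\ZZ[q,q^{-1}]$-valued invariant of framed unoriented links
which satisfies \eqref{eq:skein}, \eqref{eq:curl} and \eqref{eq:circle}.
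\end{thm}

\begin{proof}
The relations were proved in Example~\ref{exa:circle} and
Section~\ref{sec:skein}. Integrality follows from \eqref{eq:crossing} and
Theorem~\ref{thm:B}. By the framed Reidemeister theorem, any two
blackboard-framed diagrams of a framed link are related by planar isotopies,
second and third moves, and the creation or cancellation of two curls of opposite
signs. Lemmas~\ref{lem:R1}, \ref{lem:R2} and~\ref{lem:R3} give invariance under
these moves.
\end{proof}

\section{Type \texorpdfstring{$\mathsf D$}{D} intertwiners}\label{sec:RT}

Let $N\geq3$. Take orthonormal vectors $\epsilon_1,\dots,\epsilon_N$ and put
$\epsilon_{-a}=-\epsilon_a$. Choose $\epsilon_b\pm\epsilon_a$, for
$1\leq a<b\leq N$, as the positive roots of $\so$. Their half-sum $\rho$
satisfies $(\rho,\epsilon_a)=h(a)$. The vector representation
$V=V(\epsilon_N)$ has a basis $(v_a)_{a\in I}$, with $v_a$ of weight
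$\epsilon_a$.

We use the following standard facts, for which see \cite{RT},
\cite[Chapters~5 and~7]{Ja} and \cite{ST}. The ribbon element of \cite{ST}, which
is the one used in \cite{BRW}, agrees with the usual one on tensor powers of $V$.
\begin{enumerate}
\item The module $V$ is symmetrically self-dual, so the Reshetikhin--Turaev
functor $\RT$ sends framed unoriented tangles to intertwiners between tensor
powers of $V$. A circle has value $\sum_aq^{(2\rho,\epsilon_a)}=[2N-1]+1$. The
curls $\kappa$ and $\bar\kappa$ act by
$q^{\pm(\epsilon_N,\epsilon_N+2\rho)}=q^{\pm(2N-1)}$.
\item As in the classical case,
$V\otimes V=V(2\epsilon_N)\oplus V(\epsilon_N+\epsilon_{N-1})\oplus V(0)$.
\item The braiding $R=\RT(\sigma)$ is the composite of the map
$v_a\otimes v_b\mapsto q^{(\epsilon_a,\epsilon_b)}v_b\otimes v_a$ with a
unipotent weight-preserving operator, the quasi-$R$-matrix.
\end{enumerate}

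\begin{lem}\label{lem:RTskein}
One has $R-R^{-1}=z\left(\mathrm{id}-\RT(e)\right)$.
\end{lem}

\begin{proof}
By Schur's lemma, $R$ is a scalar on each summand of $V\otimes V$. Evaluating on
$v_N\otimes v_N$ shows that the first scalar is $q$. The weight space spanned by
$v_N\otimes v_{N-1}$ and $v_{N-1}\otimes v_N$ meets each of the first two
summands in a line, and $R$ has determinant $-1$ on it by the third fact. So the
second scalar is $-q^{-1}$. Therefore $R-R^{-1}-z\,\mathrm{id}$ vanishes on the
first two summands, and it equals $c\,\RT(e)$ for some scalar $c$. Closing on the
right gives $c=q^{2N-1}-q^{1-2N}-z([2N-1]+1)=-z$.
\end{proof}

\begin{thm}\label{thm:C}
Every framed link $L$ has $\RT(L)=\ev{L}|_{q\mapsto-q}$.
\end{thm}

\begin{proof}
The substitution negates $z$ and $q^{\pm(2N-1)}$, and fixes $[2N-1]$. By
Theorem~\ref{thm:A}, the first fact above and Lemma~\ref{lem:RTskein}, the two
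invariants agree on framed unlinks and satisfy the same relation for switching a
crossing. By induction on the number of crossings, their difference on a diagram
is unchanged when a crossing is switched. Suitable switches turn any diagram into
that of a framed unlink, so the difference is zero.
\end{proof}

\appendix
\section{Spin squares}

The introduction of \cite{BRW} describes the evaluation of a $4$-valent graph
through trivalent \emph{$\mathsf D$-webs}. We show that this description also
agrees with Definition~\ref{dfn:ev}.

A $\mathsf D$-web has unoriented \emph{vectorial} edges and disjoint oriented
cycles of \emph{spin} edges, which are alternately even and odd. In the notation
of Section~\ref{sec:RT}, its colorings are as follows. A vectorial edge has a
label $x$ and carries the vector $\epsilon_x$. A spin edge carries a vector
$\mu\in\{\pm\frac12\}^N$, whose number of positive entries has the parity of the
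edge. Reversing an edge negates its vector, and the flow of vectors is conserved
at each vertex. For a root $\alpha$, let $C_\alpha$ consist of the edges whose
vector is not orthogonal to $\alpha$, oriented so that the pairing is $1$. These
are the bicolored cycles. The evaluation is the sum of $q^{\deg}$ over colorings,
with $\deg=\sum_{\alpha>0}\rot(C_\alpha)$.

\begin{prop}
Let $N\geq3$ and let $\Gamma$ be a closed web with $v$ vertices. Form
$\Gamma^\square$ by replacing each vertex with a spin cycle of length four, with
either orientation and either choice of parities. Then
$\ev{\Gamma^\square}=P^v\ev{\Gamma}$, where $P=\prod_{m=1}^{N-3}(q^m+q^{-m})$.
\end{prop}

\begin{proof}
An edge with vector $\nu$ and turning number $t$ contributes $(2\rho,\nu)t$ to
the degree. On vectorial edges this agrees with \eqref{eq:statesum}. So it
suffices to compare one square with one vertex, for fixed labels on the four legs.
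Draw the square as a round circle with radial legs at right angles. We may orient
it counterclockwise, since reversing it and negating each $\mu$ preserves every
$C_\alpha$.

At a leg with inward label $x$, the cycles with a corner are those of the roots
$\pm(\epsilon_x+\epsilon_y)$ with $|y|\neq|x|$. The corner of
$C_{\epsilon_x+\epsilon_y}$ has turning number $-\frac12(\mu,\epsilon_y)$, and
this root has sign $\sgn(x+y)$. Summing over $y$ gives $-\sum_{k>|x|}\mu_k$.
Hence the square contributes $d_1+\dots+d_N$ to the degree, where
\[
d_k=\frac{k-1}{2}\sum_{\text{sides}}\mu_k\ -\sum_{\text{legs of pigment}<k}\mu_k.
\]
Both the square and the vertex give zero unless each pigment on the legs
alternately enters and leaves. Assume that it does. For a pigment $k$ on the legs,
$\mu_k$ is determined on every side. For any other $k$, it is constant, and
$d_k=\pm m_k$ with $m_k=k-1-\frac12\#\{\text{legs of pigment}<k\}$. These signs
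are free, subject to one parity condition.

Suppose that the legs have two pigments $a<b$. The $m_k$ are then
$0,1,\dots,N-3$. We use the sign attached to $m_k=0$ to meet the parity
condition, and the sum over the other signs gives $P$. For $k\in\{a,b\}$, let
$t_k$ be $1$, $0$ or $-1$ as the strand with label $k$ turns left, goes straight
or turns right at the vertex. Then $\mu_k>0$ on exactly $2+t_k$ sides, so
$d_a=\frac12h(a)t_a$ and $d_b=\frac12h(b)t_b-t_b$. This gives the turning factors
in \eqref{eq:statesum} and the vertex weight $q^{-t_b}$.

Suppose that the legs have one pigment $a$. Then $d_a=0$, and the $m_k$ are
$0,1,\dots,N-3$ together with $a-2$. The sum is $P\,(q^{a-2}+q^{2-a})$. The two
smoothings of the vertex contribute $q^{-1}q^{h(a)}=q^{a-2}$ and
$q\,q^{-h(a)}=q^{2-a}$, as required.
\end{proof}

\end{document}
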